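\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{The exact number of Gaussian peaks recoverable\\ from a fiber-optic measuring system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n\times n$ fiber-optic lattice with rows, columns and one family of diagonals returns the squared cosines of $4n-1$ line sums of a field. We prove for $n\ge5$ that these readings determine almost every sum of $K$ Gaussian peaks of unknown heights, positions and widths if and only if $K\le n-2$. The phases need not be confined to a half-period, and confining them does not raise the limit. With arbitrary further directions the condition becomes $4K<N$, where $N$ is the number of independent line sums. Below the limit, a perceptron with one hidden layer of size polylogarithmic in $1/\varepsilon$ reconstructs the field with error $\varepsilon$, outside a set of arbitrarily small probability.
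\end{abstract}

\section{Introduction}

A distributed fiber-optic system observes a field along only a few directions. Its tomographic problem therefore has far more unknowns than readings, and reconstruction must rely on a model of the field. Panov \cite{panov} took sums of Gaussian peaks as the model. He showed numerically that a non-linear perceptron approximately recovers one or two peaks on a $5\times5$ lattice, provided the phases stay within a half-period. Radial basis networks \cite{kz} and a neuro-iterative algorithm \cite{kns} were later developed for such systems. To our knowledge, the number of peaks that a given lattice can resolve has not been determined.

Uniqueness theorems are known when complete continuous projections are available and their number grows with the number of components. Ref.~\cite{fmr} treats Gaussian mixtures, and Ref.~\cite{vdm} shows that $2K$ directions are optimal for sums of $K$ product measures. Both concern the worst case. Average-case recovery from few discrete projections has been studied for images with few non-zero pixels \cite{ps}. In this paper we find the exact limit for typical sums of Gaussian peaks, with fixed directions and finitely many readings. Three directions already resolve a number of peaks growing linearly with $n$.

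The proof draws on the theory of secant varieties. Degeneration to simplices comes from Refs.~\cite{draisma,ss,lmr}, and the second-order test for uniqueness from Refs.~\cite{cc,co}. The greedy bound of Ref.~\cite{lmr} subtracts the largest number of points on a hyperplane, which here would waste at least $n$ readings. The criterion of Ref.~\cite{mm} requires room for $K+1$ peaks and concerns linear data. The new steps are a reduction of line sums to point values, a decomposition of these points that loses no peak, and the treatment of the cosine ambiguity.

\section{Description of the measuring system and the neural network}

Let $G=\{1,\dots,n\}^2$, where the point $(i,j)$ lies in row $j$. Fix finitely many pairwise non-parallel primitive integer directions $(d_1,d_2)$, including $(1,0)$, $(0,1)$ and at least one other. A fiber runs along every lattice line that has one of these directions and meets $G$. Let $L$ be the number of fibers, and let $M:\R^G\to\R^L$ take the sums of a field along them. The phases and intensities of a field $\zeta$ are
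\[
\theta=M\zeta,\qquad \sigma_l=\cos^2\theta_l .
\]

Put $a=\sum|d_1|$ and $b=\sum|d_2|$, summing over the directions. By Ref.~\cite{ht}, the kernel of $M$ has as a basis those translates of the coefficient array of $\prod(X^{d_1}Y^{d_2}-1)$ that fit in $G$. The array spans $a+1$ columns and $b+1$ rows. Hence the rank of $M$ is
\[
N=n^2-\max(n-a,0)\max(n-b,0).
\]
The system of Ref.~\cite{panov} has one extra direction, $(1,1)$ or $(1,-1)$. We call it the \emph{three-direction lattice}. It has $L=4n-1$ and $N=4n-4$.

The fields are
\[
\zeta(i,j)=\sum_{k=1}^K A_k\exp\Bigl(-\frac{(i-\alpha_k)^2+(j-\beta_k)^2}{2\rho_k^2}\Bigr),
\qquad A_k,\rho_k>0,\quad \alpha_k,\beta_k\in\R .
\]
A list of $K$ peaks is \emph{determined} if every list of at most $K$ peaks with the same intensities is a permutation of it. ``Almost every'' refers to Lebesgue measure on the $4K$ parameters.

The network is the perceptron of Ref.~\cite{panov}, with a common bias $\kappa$ and an adjustable number $H$ of hidden neurons:
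\begin{equation}\label{net}
S_p(\sigma)=\sum_{h=1}^H w_{ph}\tanh\Bigl(\sum_{l}\overline w_{hl}\sigma_l+\kappa\Bigr),\qquad p\in G .
\end{equation}

\section{Results}

\begin{theorem}\label{main}
Let $n\ge5$.
\begin{enumerate}
\item[(a)] If $4K<N$, almost every list of $K$ peaks is determined. No restriction on the phases is needed.
\item[(b)] If $4K\ge N$, there is a non-empty open set of lists none of which is determined.
\item[(c)] In (b), these lists and their competitors can be taken with all phases in $(0,\pi/2)$ in each of the following cases: the system is the three-direction lattice; $4K>N$; $n\ge16$.
\end{enumerate}
\end{theorem}

Thus the three-direction lattice resolves exactly $n-2$ peaks, with or without the half-period restriction. For $n=5$ this is three peaks. Adding the second family of diagonals gives $N=6n-9$, and so five peaks for $n=5$.

\begin{theorem}\label{perc}
Let $n\ge5$ and $4K<N$. Let $\mu$ be a probability distribution with a density on the lists of $K$ peaks, and let $\delta>0$. There are a compact set $C$ with $\mu(C)>1-\delta$ and constants $c,\eta>0$ with the following property. For every $0<\varepsilon<1/2$, some network \eqref{net} with $H\le c(\ln(1/\varepsilon))^L$ satisfies
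\[
\max_{p\in G}|S_p(\sigma')-\zeta(p)|\le\varepsilon+c\|\sigma'-\sigma\|
\]
whenever $\zeta$ and $\sigma$ come from a list in $C$ and $\|\sigma'-\sigma\|\le\eta$.
\end{theorem}

\subsection{From line sums to point values}

Let $V$ be the span of the functions $1,\ i,\ j,\ i^2+j^2$. A peak is $e^Q$ with $Q$ in the half-space $\Omega\subset V$ where the coefficient of $i^2+j^2$ is negative. For $x=(Q_1,\dots,Q_K)\in V^K$ and $R\subset G$ put
\[
\Theta(x)=M\sum_k e^{Q_k}\in\im M,\qquad F_R(x)=\sum_k e^{Q_k}\big|_R\in\R^R .
\]
We count straight lines as circles. Three distinct points lie on exactly one circle. For a four-point set $S$, the restriction $V\to\R^S$ is bijective if and only if $S$ does not lie on a circle.

We follow two properties of a smooth map $\Phi$ on $V^K$.
\begin{itemize}
\item $\Phi$ is \emph{nondegenerate} if, at some point, $d\Phi$ is injective and the space
\[
\{v\in V:\ d^2\Phi(v,w)\in\im d\Phi\ \text{ for all }w\in V\}
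\]
has dimension at most one. Here $v$ and $w$ are variations of $Q_1$.
\item $\Phi$ is \emph{ambiguous} if $\Phi(x)=\Phi(y)$ for two lists that are not permutations of each other, and $d\Phi$ is bijective at both.
\end{itemize}
Let $w_1,\dots,w_4$ be a basis of $V$. Nondegeneracy says that the linear system $d^2\Phi(v,w_r)=d\Phi(u_r)$, $r=1,\dots,4$, in the unknowns $v,u_1,\dots,u_4$ has a solution space of dimension at most one. It is therefore the non-vanishing of some minor. For analytic $\Phi$ it holds almost everywhere once it holds somewhere.

Both properties survive perturbations that are small in $C^2$ on compact sets; for ambiguity this follows from the inverse function theorem. Both survive affine isomorphisms of the target. If $F_R$ is nondegenerate, so is $F_{R'}$ for every $R'\supset R$.

Put $\ell_0(i,j)=-(nj+i)$. In each basis element of $\ker M$, mark the point of the support with the smallest $\ell_0$. The marked points form a possibly empty rectangle $Z$, with $n-a$ consecutive columns and rows $b+1,\dots,n$. Let $B=G\setminus Z$, so that $|B|=N$. The rows of $B$ with $j\le b$ are full, and every other row has $\min(a,n)$ points.

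\begin{lemma}\label{reduce}
If $F_B$ is nondegenerate or ambiguous, then $\Theta$ has the same property at points of $\Omega^K$.
\end{lemma}

\begin{proof}
Adding $-\lambda(i^2+j^2)$ to every $Q_k$ multiplies $F_B$ by an invertible diagonal matrix. So we may assume that the points in question lie in $\Omega^K$.

Let $e_p$ be the unit field at $p$. For $z\in Z$, the kernel element marked by $z$ expresses $Me_z$ through vectors $Me_p$ with $\ell_0(p)>\ell_0(z)$. By induction we may take all these $p$ in $B$. Hence the vectors $Me_p$, $p\in B$, form a basis of $\im M$. In this basis the $p$-th coordinate of $M\zeta$ is
\[
\zeta(p)+\sum_{z\in Z,\ \ell_0(z)<\ell_0(p)}c_{pz}\,\zeta(z).
\]
Add $t\ell_0$ to every $Q_k$, which preserves $\Omega$, and divide the $p$-th coordinate of $\Theta$ by $e^{t\ell_0(p)}$. As $t\to\infty$, the resulting map tends to $F_B$ in $C^2$ on compact sets.
\end{proof}

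Take $\ell\in V$ with distinct values on $R$, and order $R$ by decreasing $\ell$. The first three points, together with the first point off their circle, form a \emph{block} of $R$. In particular, four points that do not lie on a circle and are cut off from the rest of $R$ by a line form a block.

\begin{lemma}\label{add}
Let $S$ be a block of $R$. If $F_{R\setminus S}$ with $K$ peaks is nondegenerate or ambiguous, then $F_R$ with $K+1$ peaks has the same property.
\end{lemma}

\begin{proof}
Let $\lambda_s\in V$, $s\in S$, be the Lagrange basis for $S$. For $w\in\R^S$ put $v_t(w)=\sum_s w(s)e^{-t\ell(s)}\lambda_s$. Consider $p\in R\setminus S$ and $s\in S$. If $\ell(p)>\ell(s)$, then $s$ is the fourth point of the block and $p$ lies on the circle through the other three, so $\lambda_s(p)=0$. It follows that $e^{t\ell}v_t(w)\to w$ on $R$ as $t\to\infty$, where $w$ is extended by zero.

Parametrize the new peak by $Q(w)=t\ell+\ln\Lambda+v_t(w)/\Lambda$. For fixed $t$,
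\[
e^{Q(w)}-\Lambda e^{t\ell}\to e^{t\ell}v_t(w)\qquad(\Lambda\to\infty).
\]
Choose first $t$ and then $\Lambda$ large. Up to a constant vector, $F_R(x,Q(w))$ is then as close as we wish, in $C^2$ on compact sets, to $F_R(x)+w$. In the latter map $w$ freely adjusts the coordinates in $S$, so it inherits either property from $F_{R\setminus S}$. In the ambiguous case the two lists remain different up to order, because for large $\Lambda$ the new peak is distinct from all the old ones.
\end{proof}

The next lemma starts the induction.

\begin{lemma}\label{base}
(i) If $R$ has five points, no four on a circle, then $F_R$ with one peak is nondegenerate.

(ii) Let $R$ consist of $p_r=(\xi_r,1)$ and $q_r=(\chi_r,2)$, $r=1,\dots,4$, where both sequences increase and
\begin{equation}\label{eight}
\xi_1+\xi_2<\chi_1+\chi_2,\qquad \xi_3+\xi_4<\chi_3+\chi_4 .
\end{equation}
Then $F_R$ with two peaks is ambiguous.
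\end{lemma}

\begin{proof}
(i) At $Q=0$ the differential is the restriction $V\to\R^R$. It is injective, and its image is a hyperplane $\sum_p c_pw(p)=0$ with all $c_p\ne0$. If $vw$ lies in this hyperplane for all $w\in V$, then $(c_pv(p))$ is proportional to $(c_p)$. So $v$ is constant.

(ii) Put $T=\{p_1,q_1,q_2\}$ and $T'=\{p_3,p_4,q_4\}$. Horizontal chords of a circle have their midpoints on one vertical line. By \eqref{eight}, the circle through $T$ therefore has $p_2$ inside and $q_3$ outside, and the circle through $T'$ has $q_3$ inside and $p_2$ outside. Hence there are $f,f'\in V$ vanishing on $T$ and $T'$ respectively, both positive at $q_3$ and negative at $p_2$.

The line through $p_2$ and $q_3$ separates $T$ from $T'$. So there is $P\in V$ with $P(p_2)=-f(p_2)$ and $P(q_3)=-f'(q_3)$ that is as negative as we wish on $T$ and as positive as we wish on $T'$. Compare the pairs
\[
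(0,\ P)\qquad\text{and}\qquad(-f,\ P+f').
\]
They have the same pointwise maximum $m$ on $R$. It equals $0$ on $T\cup\{q_3\}$ and $P$ on $T'\cup\{p_2\}$. In the first pair, the members are strictly largest on $T\cup\{q_3\}$ and $T'\cup\{p_2\}$ respectively. In the second pair, they are strictly largest on $T\cup\{p_2\}$ and $T'\cup\{q_3\}$. None of these four sets lies on a circle.

For either pair $(P_1,P_2)$, the map
\[
(v_1,v_2)\mapsto e^{-tm}F_R(tP_1+v_1,\,tP_2+v_2)
\]
tends as $t\to\infty$ to the map equal to $e^{v_1}$ on the first set and $e^{v_2}$ on the second. This limit is a local diffeomorphism taking $0$ to $(1,\dots,1)$. So for large $t$ both maps take this value at regular points near $0$. The two resulting lists differ up to order, since neither $-f$ nor $P+f'$ is zero.
\end{proof}

\subsection{Decomposition into blocks}

Transposing or reflecting the lattice does not change the problem. We may thus assume $a\ge b\ge2$. If $a=2$, the system is the three-direction lattice, and we may take its third direction to be $(1,1)$.

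\begin{lemma}\label{peel}
Let $n\ge5$. Then $F_B$ with $\lceil N/4\rceil-1$ peaks is nondegenerate. If $4\mid N$, and $a=2$ or $n\ge16$, then $F_B$ with $N/4$ peaks is ambiguous.
\end{lemma}

\begin{proof}
By Lemma \ref{add}, it suffices to remove blocks one after another until we reach a set covered by Lemma \ref{base}. For nondegeneracy we may also discard surplus points. \emph{Reading order} means rows from the top down, each from left to right; it is given by $\ell=nj-i$.

Suppose only rows 1 and 2 remain. The rightmost three points of one row and the rightmost point of the other form a block. So do the rightmost pairs of the two rows, provided their sums of abscissas differ. This gives the following rule.

\emph{Two-row rule.} We can remove $u_1$ and $u_2$ points from the right ends of rows 1 and 2 if $4\mid u_1+u_2$ and each number is at most three times the other. At most one step with two pairs is needed. We perform it last, and must check that its two sums differ.

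\medskip
\emph{Case $a=2$.} Here $B=\{(i,j)\in G: i\le2\text{ or }j\le2\}$. For small $\tau>0$, the four largest values of $(i-3+\tau)^2+(j-2)^2$ on $B$ occur at
\[
(1,n),\quad(2,n),\quad(1,n-1),\quad(n,1).
\]
Indeed, at $\tau=0$ these values are at least $(n-3)^2+1$, and all others are at most this number. Ties with $(n,1)$ occur only at points with $i\le2$, and $\tau>0$ breaks them in favor of $(n,1)$. The four points are not on a circle, so they form a block. Remove it.

Next remove, in reading order, the blocks
\[
\{(2,j),\ (1,j-1),\ (2,j-1),\ (1,j-2)\},\qquad j=n-1,\ n-3,\dots,\quad j\ge4 .
\]
These are parallelograms but not rectangles, so they do not lie on circles. If $n$ is odd, we are left with abscissas $\{1,\dots,n-1\}$ in row 1 and $\{2,\dots,n\}$ in row 2. If $n$ is even, remove also $\{(1,1),(1,2),(2,2),(2,3)\}$, which is cut off by a level line of $j-3i$. This leaves $\{2,\dots,n-1\}$ in row 1 and $\{3,\dots,n\}$ in row 2.

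In both cases the rows have the same even length, at least four, and row 2 is shifted right by one. Remove two pairs at a time from the right until eight points remain. They satisfy \eqref{eight}, and no four of $p_1,p_2,q_1,q_2,q_3$ lie on a circle. We have removed $n-3$ blocks. Thus $F_B$ is nondegenerate with $n-2$ peaks and ambiguous with $n-1$.

\medskip
\emph{Case $a\ge3$.} Every row of $B$ has at least three points, and row sizes do not decrease downward. For the first assertion, discard at most three points of the top row so that the total is $1$ modulo $4$. For the second, discard nothing.

We clear rows $n,\dots,3$ by blocks in reading order. Suppose the top row has $r=3k+e$ points left, with $0\le e\le2$, and the lower rows are intact. The next row then has at least $\max(r,3)$ points. Each of the first $k$ blocks takes three points of the top row and the leftmost point of the next row. If $e>0$, the next row still has at least three points. One more block then clears the top row:
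\begin{itemize}
\item if $e=1$, it takes the three leftmost points of the next row;
\item if $e=2$, it takes the leftmost point and one of the following two, since the circle meets that row at most twice.
\end{itemize}
The next row thus loses $k$, $k+3$ or $k+2$ points for $e=0,1,2$ respectively, and the process continues.

At the end row 1 is full and row 2 has lost $s$ points, where
\begin{equation}\label{loss}
3s\le r+8\le n+8
\end{equation}
and $r$ refers to row 3. The lost points include the first point of row 2 if $s\ge1$, and the first two if $s\ge3$.

\emph{First assertion.} Now $2n-s\equiv1\pmod4$, so $s$ is odd. If $s=1$, apply the two-row rule with $(u_1,u_2)=(n-2,n-4)$, which is allowed for $n\ge5$. A step with two pairs has sums $7$ and $11$. The remaining abscissas are $\{1,2\}$ and $\{2,3,4\}$, and Lemma \ref{base}(i) applies.

If $s\ge3$ and $3s\le2n-3$, use $(u_1,u_2)=(n-3,n-s-2)$. A step with two pairs has sums $9$ and at least $11$. We are left with $\{1,2,3\}$ in row 1 and two abscissas with sum at least $7$ in row 2. Again Lemma \ref{base}(i) applies.

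For $n\ge11$ the inequality $3s\le2n-3$ follows from \eqref{loss}. For smaller $n$, the congruence and \eqref{loss} leave $s=1$ for $n=5$, $s=3$ for $n=6,8,10$, and $s\in\{1,5\}$ for $n=7,9$. Only $n=7$, $s=5$ is not yet covered, and it forces $r=7$. In that case stop after the first two blocks of row 3. Rows 1, 2, 3 then have abscissas $\{1,\dots,7\}$, $\{3,\dots,7\}$, $\{7\}$. Remove the block $\{(7,1),(7,2),(7,3),(6,1)\}$, and then the two rightmost pairs, whose sums are $9$ and $11$. This leaves $\{1,2,3\}$ and $\{3,4\}$, as required.

\emph{Second assertion.} Now $4\mid2n-s$. If $s>0$, use $(u_1,u_2)=(n-4,n-s-4)$. This needs $3s\le2n-8$, which follows from \eqref{loss} for $n\ge16$. A step with two pairs has sums $11$ and at least $13$. The remaining points have $\xi_r=r$ and $\chi_r\ge r+1$, so \eqref{eight} holds. If $s=0$, first remove the block $\{(1,1),(1,2),(2,2),(3,2)\}$. After a translation we are in the preceding situation with row length $n-1$ and $s=2$, and $6\le2(n-1)-8$.
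\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Part (a).} By Lemmas \ref{reduce} and \ref{peel}, $\Theta$ is nondegenerate for the largest $K$ with $4K<N$. Deleting peaks other than the first preserves nondegeneracy, so the same holds for all smaller $K$. The constant $v=1$ always belongs to the space in the definition, and $\Theta$ is symmetric in the peaks. Hence, on an open set $U\subset\Omega^K$ of full measure, $d\Theta$ is injective and, for every $k$,
\begin{equation}\label{second}
M(e^{Q_k}vw)\in\im d\Theta\ \text{ for all }w\in V\quad\Longrightarrow\quad v\text{ is constant}.
\end{equation}

Put $g_k=Me^{Q_k}$. These vectors have positive entries, and on $U$ they are linearly independent. We use the following observation for smooth functions $c_k(x)$ on an open subset of $U$:
\begin{equation}\label{rank}
\operatorname{rank}\,d\Bigl(\sum_kc_kg_k\Bigr)\ \ge\ 3\,\#\{k:c_k(x)\ne0\}.
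\end{equation}
To see this, work modulo the span of the $g_k$. The differential becomes $u\mapsto\sum_kc_kM(e^{Q_k}u_k)$. Since $d\Theta$ is injective, each non-zero $c_k$ contributes $\dim V-1=3$ to its rank.

A competitor with fewer than $K$ peaks can be turned into one with $K$ peaks by splitting a peak into equal parts. It is then not a permutation of any $x\in U$, whose peaks are distinct. So it suffices to consider competitors $y=(Q'_1,\dots,Q'_K)$. Equality of intensities means
\begin{equation}\label{wrap}
\Theta(x)=E\,\Theta(y)+\pi m
\end{equation}
for a diagonal matrix $E$ of signs and some $m\in\mathbb Z^L$. There are countably many pairs $(E,m)$. Fix one, and suppose that the $x$ satisfying \eqref{wrap} with some $y$ that is not a permutation of $x$ form a set of positive measure.

Take as coordinates the exponentials of the coefficients of the $Q_k$. Then $\Theta$ is polynomial, and the set of such pairs $(x,y)$ is semialgebraic. A semialgebraic set of positive measure has an interior point, and a semialgebraic relation has a selection that is smooth on a dense open part of that interior \cite{bcr}. So \eqref{wrap} holds on a non-empty open subset of $U$ with a smooth function $y(x)$, never a permutation of $x$.

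Differentiating gives $d\Theta_x=E\,d\Theta_y\,dy$. Hence $dy$ is invertible and $\im d\Theta_x=E\im d\Theta_y$. Differentiating again gives
\[
d^2\Theta_x(u,u')\equiv E\,d^2\Theta_y(dy\,u,\ dy\,u')\pmod{\im d\Theta_x}.
\]
Fix $h$, and choose $u$ so that $dy\,u$ has the constant $1$ in place $h$ and zeros elsewhere. For every $u'$ the right side is then of the form $EM(e^{Q'_h}w)$ with $w\in V$, so it lies in $\im d\Theta_x$. Taking $u'$ supported in place $k$ and using \eqref{second}, we find that every component $u_k$ is a constant, say $c_{hk}(x)$. The first-order identity applied to $u$ now reads
\[
Eg'_h=\sum_kc_{hk}(x)\,g_k,\qquad g'_h=Me^{Q'_h}.
\]
The coefficients are smooth because the $g_k$ are independent.

The left side depends on $x$ only through $Q'_h\in V$, so its differential has rank at most four. By \eqref{rank}, each row of the matrix $(c_{hk})$ has at most one non-zero entry. Moreover, \eqref{wrap} gives
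\[
\pi m=\sum_k\Bigl(1-\sum_hc_{hk}\Bigr)g_k .
\]
The left side is constant, so by \eqref{rank} each column of $(c_{hk})$ sums to one. Thus $(c_{hk})$ is a permutation matrix. After reordering, $Eg'_k=g_k$, and positivity forces $g'_k=g_k$.

Finally, $Me^Q$ determines $Q$. The logarithm of the sum along row $j$ is a quadratic in $j$ with the same coefficients of $j^2$ and $j$ as $Q$. The columns give the coefficient of $i$, and the total sum gives the constant. Hence $y$ is a permutation of $x$, a contradiction.

\medskip
\emph{Parts (b) and (c).} Suppose that the maximal rank of $d\Theta$ is less than $4K$, as is always the case if $4K>N$. On the dense open set where this rank is attained, the level sets of $\Theta$ are manifolds of positive dimension. Every list there has arbitrarily close competitors, and for small heights all phases are below $\pi/2$.

Otherwise $4K=N$, and $\Theta$ is a local diffeomorphism into $\im M$ at some point of $\Omega^K$. Scaling the heights shows that $\Theta(\Omega^K)$ contains arbitrarily large balls of $\im M$. So for an open set of $x$, the vector $\Theta(x)+\pi Me_{(1,1)}$ is the phase vector of another list. That list has the same intensities as $x$. This proves (b).

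In the remaining cases of (c), Lemmas \ref{reduce} and \ref{peel} show that $\Theta$ is ambiguous at some $x,y\in\Omega^K$. Scale the heights so that their common phases are below $\pi/2$. Every list near $x$ then has the same phases as a list near $y$. \qed

\medskip
For the three-direction lattice, the failure at $K=n-1$ affects the field as well as its parameters. Indeed, $4(n-1)<n^2$, so part (a) for a system with $N=n^2$ shows that almost every list of $n-1$ peaks is determined by its field on $G$. Its competitors therefore have different fields. Adding the same small peaks to both lists extends this to larger $K$.

\subsection{Proof of Theorem \ref{perc}}

Sort the peaks so that $\alpha_1<\dots<\alpha_K$. Almost every sorted list lies in $U$, is determined, and has no phase in $(\pi/2)\mathbb Z$. On the set of such lists the intensity map is injective and has injective differential. Near each of them, some $4K$ of the intensities are analytic coordinates. So locally $\zeta=\Gamma(\sigma)$, with $\Gamma$ analytic on an open subset of $\R^L$.

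Choose finitely many disjoint compact sets of such lists, each inside one of these neighborhoods, with total probability above $1-\delta$. Let $C$ be their union together with its permutations. Their images under the intensity map are disjoint compact sets. The local maps therefore combine into one map $\Gamma$, analytic near the closed $\eta$-neighborhood $W$ of $\sigma(C)$ for some $\eta>0$. Its derivative is bounded on $W$, which gives the term $c\|\sigma'-\sigma\|$.

The Bernstein--Walsh--Siciak theorem states that a function holomorphic near a polynomially convex compact set is approximated on it by polynomials of degree $D$ with error $O(q^D)$, for some $q<1$ \cite{lev,pier}. Compact subsets of $\R^L$ are polynomially convex. Hence $\Gamma$ is within $\varepsilon/2$ on $W$ of a real polynomial map of degree $D=O(\ln(1/\varepsilon))$.

We convert it to a network by the method of Ref.~\cite{mhaskar}. Choose $\kappa$ at which neither $\tanh$ nor any of its derivatives vanishes. For every multi-index $\nu$,
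\[
\partial_{\overline w}^{\,\nu}\tanh(\overline w\cdot\sigma+\kappa)\big|_{\overline w=0}=\tanh^{(|\nu|)}(\kappa)\,\sigma^\nu .
\]
Replace the derivatives by forward differences with step $\tau$. As $\tau\to0$, every monomial of degree at most $D$ is approximated uniformly on $W$ by combinations of the $(D+1)^L$ neurons with $\overline w\in\tau\{0,\dots,D\}^L$. Taking $\tau$ small enough completes the proof. \qed

\subsection{Exceptional fields}

The word ``almost'' in Theorem \ref{main} is necessary from three peaks on.

\begin{proposition}
For $n\ge7$, two fields with at most two peaks each and the same phases are equal. On the three-direction lattice, for every $n\ge3$, there are two different fields with three peaks and the same phases.
\end{proposition}

\begin{proof}
A non-trivial combination of $m$ univariate Gaussians with distinct variances has at most $2(m-1)$ zeros \cite{kmv}. The bound extends to any $m$ distinct Gaussians. Indeed, adding a small multiple of one of them, with a suitable sign, produces at least as many sign changes as there were zeros. These persist when the variances are perturbed.

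Write a peak as $w\,\gamma_{\alpha,\rho}\otimes\gamma_{\beta,\rho}$, where the univariate Gaussians $\gamma$ have unit sum over $1,\dots,n$. For $n\ge7$, the bound with $m\le4$ shows that the column and row sums determine the measures $\sum w_k\delta_{(\alpha_k,\rho_k)}$ and $\sum w_k\delta_{(\beta_k,\rho_k)}$. If either has a single atom, the field is determined. Otherwise the only freedom is to exchange $\beta_1$ and $\beta_2$, which requires equal weights and equal widths. The two fields then differ by a non-zero product $u\otimes v$. Its sums in an oblique direction $(d_1,d_2)$ are the coefficients of
\[
\Bigl(\sum_iu_it^{d_2i}\Bigr)\Bigl(\sum_jv_jt^{-d_1j}\Bigr)\ne0,
\]
so the phases differ.

For the second claim we adapt the classical hexagonal switching component. Take the diagonals to be $i+j=\text{const}$. Let $\gamma_1,\gamma_2,\gamma_3$ have equal widths and distinct centers, so that they are linearly independent on $1,\dots,n$. The field $\gamma_1\otimes\gamma_2+\gamma_2\otimes\gamma_3+\gamma_3\otimes\gamma_1$ differs from its transpose, but has the same row, column and diagonal sums.
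\end{proof}

\section{Conclusions}

For $n\ge5$, a fiber-optic lattice determines a typical sum of Gaussian peaks exactly when its independent line sums outnumber the parameters. The three-direction lattice therefore resolves $n-2$ peaks, and the loss of the sign and period of each phase costs nothing. The one- and two-peak fields studied in Ref.~\cite{panov} are the only sizes at which uniqueness holds without exceptions on that lattice, for $n\ge7$ and known phases.

Theorem \ref{perc} establishes that suitable weights exist. It does not show that back-propagation finds them, and its constants depend on $C$ and may be very large. For systems with other directions and $5\le n\le15$, we have not decided whether restricting the phases restores uniqueness in the borderline case $4K=N$.

\end{document}
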